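# Realizability, tunability, and length of synchronized collision patterns for any number of optical solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collision of optical solitons reaches the sum of their amplitudes when their positions and phases are synchronized. For the focusing nonlinear Schrödinger equation, it was recently shown that a complete pattern of such collisions can be tuned at fixed spectrum only if certain auxiliary spectral points are collinear, and patterns of three and four solitons were constructed. We treat any number $N$ of solitons. For well-isolated patterns with at least two events, collinearity is also sufficient for tunability, and exactly synchronized tunable patterns exist for every $N\ge3$. For $N\ge4$, the spectra that support exact synchronization of such patterns have measure zero. Nevertheless, at almost every spectrum, all $N(N-1)/2$ pairwise collisions can simultaneously reach a fraction $1-\eta$ of their amplitude sums. The shortest propagation length that allows this is $\eta^{-(N-3)/4+o(1)}$ as $\eta\to0$. A counting condition decides which other collision organizations can be focused to arbitrary accuracy. For any $\eta>0$, suitable collinear spectra give fully pairwise patterns with $N-2$ tunable parameters.

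## I. Introduction

Localized optical waves of unusually large amplitude have been studied extensively [1,2], and coherent soliton collisions are one way to produce them. In an ideal fiber, the envelope obeys the focusing nonlinear Schrödinger (NLS) equation [3]

$$iq_t+q_{xx}+2|q|^2q=0,\tag{1}$$

where $x$ is retarded time and $t$ is propagation distance.

Sun [4] found the conditions under which a single collision attains the sum of the soliton amplitudes. Girotti et al. [5] determined the profile of such a collision for many solitons. Experiments in a fiber loop have shown that a three-soliton interaction can be split into separate pairwise collisions [6].

Deng, Guo, Niu, and Zhang [7] asked whether several collisions can be synchronized within one solution. They derived a linear compatibility system for the event centers. For complete organizations, in which each pair of solitons meets exactly once, they proved that tuning requires the points $(|\kappa_j|^2,\operatorname{Re}\kappa_j)$ to be collinear, where $\kappa_j$ are the eigenvalues. They also showed that every noncollinear three-soliton spectrum with distinct velocities supports three synchronized pairwise collisions, and they constructed tunable families for $N=3,4$. Liu and Guo [8] obtained a compatibility criterion and three-soliton patterns for the derivative NLS equation.

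These results leave open which patterns exist for general $N$. The difficulty is that the number of phase conditions can grow quadratically in $N$, while the number of parameters grows linearly. We answer this question for almost every spectrum and determine the propagation length needed for the fully pairwise pattern. We also prove the converse of the collinearity criterion and construct tunable families for every $N$. Two external results are essential: Athanasiadis's theorem on line arrangements with generic slopes [9,10], and the extremality criterion of Aka, Breuillard, Rosenzweig, and de Saxcé [11].

Section II relates the peak amplitudes to the synchronization error and reduces the design problem to line arrangements. Section III gives the four theorems and some examples. Section IV discusses their scope. The longer proofs are in the appendices.

## II. Multisoliton parametrization and collision patterns

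### A. Multisoliton solution and synchronization error

Let $\kappa_j=\alpha_j+i\beta_j$, with $\beta_j>0$, for $j=1,\dots,N$. Soliton $j$ has amplitude $2\beta_j$ and velocity $-4\alpha_j$. We assume that the velocities are distinct. Put

$$m_j=|\kappa_j|^2,\qquad w_j=\alpha_j/\beta_j,\qquad \mathbf p_j=(m_j,\alpha_j).$$

We call the spectrum *collinear* if all $\mathbf p_j$ lie on one line.

The norming data are real offsets $d_j$ and phases $\varphi_j$, which enter through

$$\ell_j=x+4\alpha_jt-d_j,\qquad 2g_j=-2i\kappa_j\ell_j+i(4m_jt+\varphi_j).\tag{2}$$

Let $\Psi$ be the $2\times N$ matrix with columns $\psi_j=(e^{g_j},e^{-g_j})^{\mathsf T}$. The determinant formula for the $N$-soliton solution [4,7] can be written as

$$q_N=2M_{12},\qquad M=i\Psi G^{-1}\Psi^\dagger,\qquad G_{jk}=\frac{\psi_j^\dagger\psi_k}{\kappa_j^*-\kappa_k}.\tag{3}$$

An *organization* $\Gamma=\{\mathcal C_1,\dots,\mathcal C_K\}$ lists the solitons in each event, with $|\mathcal C_\mu|\ge2$. Throughout, $\Gamma$ is complete and $K\ge2$. Thus each pair lies in exactly one event, and each soliton lies in at least two events.

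A *pattern* consists of norming data and centers $P_\mu=(X_\mu,T_\mu)$. Its isolation and length are

$$L=\min_{\mu,\ r\notin\mathcal C_\mu}|\operatorname{Re}g_r(P_\mu)|>0,\qquad R=\max_{\mu,\nu}|T_\mu-T_\nu|.$$

Up to a bounded amount, $L$ is the smallest of the isolation measures of [7]. Large $L$ therefore gives their isolation condition at any prescribed tolerance.

Following [7], we include the effect of the remote solitons through the signs $\epsilon_r^\mu=\operatorname{sgn}\ell_r(P_\mu)$, $r\notin\mathcal C_\mu$, and the quantities

$$\Omega_{jr}=\log\frac{\kappa_j-\kappa_r}{\kappa_j-\kappa_r^*},\qquad S_{j\mu}=\sum_{r\notin\mathcal C_\mu}\epsilon_r^\mu\Omega_{jr},\qquad Z_{j\mu}=2g_j(P_\mu)+S_{j\mu}.$$

The logarithm is the principal one. The synchronization error is

$$\delta=\max_\mu\delta_\mu,\qquad \delta_\mu=\min_{\Phi\in\mathbb R}\max_{j\in\mathcal C_\mu}\operatorname{dist}(Z_{j\mu}-i\Phi,\,2\pi i\mathbb Z).$$

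A pattern is *exactly synchronized* if $\delta=0$. This is the condition used in [7].

We also use a criterion stated in terms of the field itself. Let $\mathcal A_\mu=2\sum_{j\in\mathcal C_\mu}\beta_j$. A pattern is *$\eta$-focused* if

$$e^{-2L}\le\eta\quad\text{and}\quad |q_N(P_\mu)|\ge(1-\eta)\mathcal A_\mu\ \text{ for all }\mu.\tag{4}$$

An organization is *attainable* at a given spectrum if it has an $\eta$-focused pattern for every $\eta>0$.

Below, $c$ and $C$ denote positive constants that may depend on the spectrum but not on the pattern.

**Proposition 1 (Amplitude deficit).** Every pattern satisfies

$$c\min(1,\delta_\mu^2)-Ce^{-2L}\le1-\frac{|q_N(P_\mu)|}{\mathcal A_\mu}\le C\delta_\mu^2+Ce^{-2L}.\tag{5}$$

The constants are locally uniform on the set of distinct eigenvalues, including those with equal velocities. They are unchanged by real translations and positive dilations of the spectrum.

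The proof is in Appendix A. For small $\eta$, it follows that an $\eta$-focused pattern has $\delta\le C\sqrt\eta$. Conversely, $\delta^2+e^{-2L}\le c\eta$ implies (4).

### B. Compatibility equations and line drawings

Set $a_{j\mu}=-\operatorname{Re}S_{j\mu}/(2\beta_j)$ and $b_{j\mu}=\operatorname{Im}S_{j\mu}+w_j\operatorname{Re}S_{j\mu}$. Equation (2) gives

$$\begin{aligned}\operatorname{Re}Z_{j\mu}&=2\beta_j\,(X_\mu+4\alpha_jT_\mu-d_j-a_{j\mu}),\\ \operatorname{Im}Z_{j\mu}+w_j\operatorname{Re}Z_{j\mu}&=4m_jT_\mu+\varphi_j+b_{j\mu}.\end{aligned}\tag{6}$$

To eliminate $X$, $d$, $\varphi$, and the event phases, consider real arrays $(f_{j\mu})$ indexed by $j\in\mathcal C_\mu$. Let $H$ be their quotient by the arrays of the form $y_j+y'_\mu$. We write $[f]$ for the class of $f$ and use the quotient of the maximum norm. Since the events are connected through shared solitons,

$$\dim H=\sum_\mu|\mathcal C_\mu|-N-K+1.\tag{7}$$

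The integer arrays give a lattice $H_{\mathbb Z}\subset H$. Its dual lattice consists of the *integer cycles*: integer arrays $\sigma$ with $\sum_j\sigma_{j\mu}=0$ for each $\mu$ and $\sum_\mu\sigma_{j\mu}=0$ for each $j$.

For $y\in\mathbb R^N$ and $v\in\mathbb R^K$, define $y\circ v=[y_jv_\mu]\in H$. This vanishes when either vector is constant. The compatibility system of [7] now takes the form

$$4\alpha\circ T=[a],\qquad 4m\circ T+[b]\in2\pi H_{\mathbb Z}.\tag{8}$$

Define

$$V=\{v:\alpha\circ v=0\}/\{\text{constants}\},\qquad E=m\circ V\subset H.$$

The equation $\alpha\circ v=0$ says that there are points $(X_\mu,v_\mu)$ and lines $x+4\alpha_jt=d_j$ such that point $\mu$ lies on line $j$ whenever $j\in\mathcal C_\mu$. We therefore call the elements of $V$ *drawings*. A drawing is *proper* if it has no other incidences.

Suppose that two different events $\mu,\nu$ share soliton $j$, and let $r\in\mathcal C_\nu\setminus\{j\}$. Then $r\notin\mathcal C_\mu$, and

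$$\ell_r(P_\mu)=4(\alpha_r-\alpha_j)(T_\mu-T_\nu)+\ell_j(P_\mu)-\ell_j(P_\nu)+\ell_r(P_\nu).\tag{9}$$

Every remote pair $(r,\mu)$ arises in this way. When $\delta\le1$, the last three terms are bounded by (6). In particular, equal velocities would prevent large isolation, so little is lost by excluding them.

For a drawing, the last three terms vanish. Hence $v$ is proper exactly when it takes distinct values on the events of each soliton. Writing $v_{jr}$ for its value at the event containing $j$ and $r$, its signs are

$$\epsilon_r^\mu=\operatorname{sgn}\big[(\alpha_r-\alpha_j)(v_\mu-v_{jr})\big],\qquad j\in\mathcal C_\mu.\tag{10}$$

The proper drawings with given signs form an open convex cone in $V$, which we call a *chamber*.

**Proposition 2 (Patterns and drawings).**

(i) Every pattern satisfies (8) up to an error $C\delta$.

(ii) There is a threshold $L_*$, depending only on the spectrum, such that every pattern with $\delta\le1$ and $L>L_*$ has the signs of a chamber.

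(iii) Compute $a,b$ with the signs of a chamber $\mathcal K$, and suppose that $4\alpha\circ T^0=[a]$. Let $v\in\mathcal K$ have sufficiently large distance $D$ from $\partial\mathcal K$. Then $T=T^0+v$ belongs to a pattern with these signs, and

$$L\ge cD,\qquad \delta\le\operatorname{dist}(4m\circ T+[b],\,2\pi H_{\mathbb Z}).$$

*Proof.* Part (i) follows from (6).

For (ii), there are finitely many organizations and sign choices, so (i) gives $\|\alpha\circ T\|\le C$. Hence $T=v+O(1)$ for a drawing $v$. By (9),

$$\ell_r(P_\mu)=4(\alpha_r-\alpha_j)(v_\mu-v_{jr})+O(1).\tag{11}$$

For large $L$, the drawing is proper and has the signs of the pattern.

For (iii), the first equation of (8) provides $X,d$ with $\operatorname{Re}Z_{j\mu}=0$. The definition of the norm on $H$ provides phases with the stated error. Equation (11) holds again, and its main term has modulus at least $cD$. Thus the assumed signs are the actual signs, and $L\ge cD$. $\square$

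We need two further facts about $H$. For an array $f$, put $\hat f_{jk}=f_{j\mu}-f_{k\mu}$, where $\mu$ contains $j$ and $k$. The triangle sums

$$\Delta_{jkl}[f]=\hat f_{jk}+\hat f_{kl}+\hat f_{lj}$$

determine $[f]$. Indeed, if they all vanish, then $\hat f_{jk}=y_j-y_k$ for some $y$, so $f_{j\mu}-y_j$ depends only on $\mu$. In particular,

$$\Delta_{jkl}(y\circ v)=(y_j-y_k)(v_{jk}-v_{lj})+(y_k-y_l)(v_{kl}-v_{lj}).\tag{12}$$

The second fact is the rigidity result of [7], which we need for arbitrary $m\in\mathbb R^N$:

$$\text{if the points }(m_j,\alpha_j)\text{ are not collinear, then }v\mapsto m\circ v\text{ is injective on }V.\tag{13}$$

To see this, suppose that $\alpha\circ v=m\circ v=0$. By (12), $v_{jk}=v_{jl}$ for each noncollinear triple. For a collinear triple, a point $s$ off its line gives $v_{jk}=v_{js}=v_{jl}$. Thus $v$ is constant.

## III. Tunability, realizability, and propagation length

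### A. Tunability criterion

As in [7], $D_{\rm int}$ denotes the dimension of the solution set of (8), at fixed signs and lattice point, modulo translations.

**Theorem 1 (Collinearity is necessary and sufficient).** Consider an exactly synchronized pattern with $L>L_*$. Its relative event positions can be varied continuously, preserving the spectrum and exact synchronization, if and only if the spectrum is collinear. In that case

$$D_{\rm int}=\dim V\ge1,$$

and the deformations include an unbounded cone of this dimension on which the isolation is at least $L$.

At a noncollinear spectrum, rigidity persists under small errors. For small $\eta$, the differences $P_\mu-P_\nu$ vary by at most $C\sqrt\eta$ along any continuous path of $\eta$-focused patterns.

*Proof.* By Proposition 2(ii), the pattern has the signs of a chamber $\mathcal K$, so $V\ne0$. If the spectrum is collinear, then $m_j$ is an affine function of $\alpha_j$. Hence $m\circ V=0$ and $D_{\rm int}=\dim V$.

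Add the coordinates $(X,v,d)$ of any drawing in $\mathcal K$ to the coordinates $(X,T,d)$ of the pattern. The values $\ell_j(P_\mu)$ of the participants are unchanged, while those of the remote solitons increase in modulus. Because $m\circ v=0$, the change in the second line of (6) is absorbed by the soliton phases and event phases. This gives the cone.

Now let the spectrum be noncollinear. Along a path with $\delta$ small, both the signs and the nearest lattice point in (8) are constant. By Proposition 2(i) and (13), $T$ changes by a constant vector plus $O(\sup\delta)$. The first line of (6) gives the same bound for the differences $X_\mu-X_\nu$. For $\delta=0$, this is the necessity proved in [7]. For $\delta\le C\sqrt\eta$, it is the last assertion. $\square$

### B. Realizability at typical spectra

Call $\Gamma$ *sparse* if

$$\Big|\bigcup_{\mu\in I}\mathcal C_\mu\Big|\ge3+\sum_{\mu\in I}(|\mathcal C_\mu|-2)\tag{14}$$

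for every set $I$ of two or more events that each contain at least three solitons. The fully pairwise organization is sparse.

We use the planar case of a theorem conjectured by Bayer and Brandt [9] and proved by Athanasiadis [10] (see also [12]). There is a nonempty Zariski-open set $\mathcal U\subset\mathbb R^N$ with the following property. For $\alpha\in\mathcal U$, an organization has a proper drawing if and only if it is sparse. In that case, the offsets $d$ of its drawings form a subspace of codimension $\sum_\mu(|\mathcal C_\mu|-2)$ in $\mathbb R^N$.

Removing the two translations gives

$$\dim V=N-2-\sum_\mu(|\mathcal C_\mu|-2).\tag{15}$$

Comparison with (7) yields $K-1-\dim V=\dim H$. Thus $T\mapsto\alpha\circ T$ is onto, and the first equation of (8) is always solvable for sparse $\Gamma$ and $\alpha\in\mathcal U$.

For such velocities, (15) evaluates $D_{\rm int}$ in Theorem 1 for every organization. It includes the two families counted in [7].

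**Theorem 2 (Classification at almost every spectrum).** Let $N\ge4$. For Lebesgue-almost every spectrum, the following statements hold.

(a) No organization has an exactly synchronized pattern with $L>L_*$.

(b) An organization is attainable if and only if it is sparse.

The proof is in Appendix B. By (a), the three-soliton existence result of [7] has no exact analogue for $N\ge4$. By (b), its consequence for the peak amplitudes extends to every $N$ at almost every spectrum.

### C. Propagation length of the fully pairwise pattern

Let $R_{\min}(\eta)$ be the infimum of the lengths of the $\eta$-focused fully pairwise patterns at a fixed spectrum.

**Theorem 3 (Sharp length exponent).** For $N\ge4$ and almost every spectrum,

$$\lim_{\eta\to0}\frac{\log R_{\min}(\eta)}{\log(1/\eta)}=\frac{N-3}{4}.\tag{16}$$

The exponent compares the $N-2$ adjustable coordinates of a drawing with the $(N-2)(N-3)/2$ remaining phase conditions. Their ratio corresponds to $\delta\approx R^{-2/(N-3)}$, and Proposition 1 gives $\eta\approx\delta^2$. Appendix C proves the matching upper and lower bounds.

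### D. Tunable families for every soliton number

Let

$$\Gamma_N=\big\{\{1,\dots,N-1\},\{1,N\},\dots,\{N-1,N\}\big\}.$$

The tunable families of [7] have the organizations $\Gamma_3$ and $\Gamma_4$.

**Theorem 4 (Tunable families).** Let $N\ge3$, and prescribe amplitudes $A_1>\dots>A_N>0$. In each statement below, the spectrum can be chosen collinear, with distinct velocities and with $2\beta_j$ arbitrarily close to $A_j$.

(a) There is a spectrum at which $\Gamma_N$ has an unbounded one-parameter family of exactly synchronized patterns, along which $L\to\infty$.

(b) For every sparse $\Gamma$ and every $\eta>0$, there is a spectrum with a continuous family of $\eta$-focused patterns whose vectors $T$, modulo constants, fill a translated cone of dimension (15). For the fully pairwise organization, this dimension is $N-2$.

The proof is in Appendix D. It uses the unit-circle parametrization of [7] with an additional large parameter $\lambda$:

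$$\kappa_j=\frac{\lambda z_j+i}{\lambda z_j-i},\qquad 0<z_1<\dots<z_N.\tag{17}$$

The real shifts $\operatorname{Re}\Omega_{jr}$ do not depend on $\lambda$, while the phase mismatch is asymptotically linear in $\lambda$.

### E. Examples

*Small organizations.* Every organization with $N\le5$ is sparse. The first exception occurs at $N=6$:

$$\{123,\ 156,\ 246,\ 345,\ 14,\ 25,\ 36\}.$$

Its four triples violate (14), so it is unattainable at almost every spectrum.

*An explicit spectrum for every $N$.* For the fully pairwise organization, the drawings are

$$v_{jk}=\frac{d_j-d_k}{4(\alpha_j-\alpha_k)},\tag{18}$$

with arbitrary $d$. Hence proper drawings exist and (15) holds for all distinct velocities. An integer cycle is an antisymmetric integer matrix $(\sigma_{jk})$ with zero row sums. For equal amplitudes,

$$\langle\sigma,m\circ v\rangle=\frac14\sum_jd_j\sum_k\sigma_{jk}\alpha_k.$$

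Take $\kappa_j=\sqrt{\mathfrak p_j}+i$, where $\mathfrak p_j$ is the $j$th prime. These square roots are rationally independent, so no nonzero integer cycle annihilates $E$. By the first paragraph of Appendix B2, all pairwise collisions can simultaneously reach amplitude at least $4(1-\eta)$, for any $\eta>0$.

*Three solitons.* For $N=3$, $\lambda=1$, and $z=(r/2,r,2r)$, the exact condition (D2) below becomes $(w_3-w_1)\ln5\in\pi+2\pi\mathbb Z$. This agrees with the condition found in [7].

## IV. Discussion

Exact synchronization and near-maximal focusing behave differently once $N\ge4$. The first requires an exceptional spectrum. The second is available at almost every spectrum for precisely the sparse organizations. Its cost is propagation length: in the fully pairwise case, each additional soliton raises the exponent in (16) by $1/4$.

Tunability is governed by collinearity. Every sufficiently isolated, exactly synchronized pattern at a collinear spectrum can be expanded indefinitely, and such patterns exist for every $N\ge3$. At a noncollinear spectrum, even approximately synchronized patterns are nearly rigid.

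The results have some limitations. The threshold $L_*$ and the other constants depend on the spectrum, and (16) is a limit at fixed $N$. The spectra constructed for Theorem 4 have small relative velocities. We do not decide whether exceptional spectra support *exactly* synchronized fully pairwise patterns for large $N$, where the conditions outnumber the spectral parameters. Finally, loss and higher-order dispersion are absent from (1) and would limit the usable length in a real fiber.

## Appendix A: Amplitude deficit of an isolated event

The matrix $M$ in (3) is unchanged when a column $\psi_j$ is multiplied by a nonzero number. It is therefore a function of $\zeta_j=e^{2g_j}$.

The matrix $-iG$ is the Gram matrix of the functions $\psi_je^{i\kappa_js}$ on $s>0$. These are linearly independent for any nonzero columns and distinct eigenvalues. Hence $M$ extends smoothly to the compact product of Riemann spheres, jointly with the eigenvalues. For unit columns, the eigenvalues of $-iG$ lie between two positive constants.

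*Removal of remote solitons.* We use the Cauchy identities that underlie the local reduction in [7]. For $B_{jk}=1/(\kappa_j^*-\kappa_k)$, they read

$$B_{jk}-\frac{B_{jr}B_{rk}}{B_{rr}}=B_{jk}e^{\Omega_{jr}^*+\Omega_{kr}},\qquad 1-\frac{B_{rk}}{B_{rr}}=e^{\Omega_{kr}}.$$

Suppose that $\psi_r=(1,0)^{\mathsf T}$, and take the Schur complement of $G_{rr}$. These identities show that $M_{12}$ is unchanged if soliton $r$ is removed and the first component of each remaining $\psi_j$ is multiplied by $e^{\Omega_{jr}}$. For $\psi_r=(0,1)^{\mathsf T}$, the same holds with the second components.

At $P_\mu$, each remote $\zeta_r$ is within spherical distance $O(e^{-2L})$ of $\infty$ or $0$, according to its sign. Since $M$ is Lipschitz,

$$q_N(P_\mu)=2\widetilde M_{12}+O(e^{-2L}),\tag{A1}$$

where $\widetilde M$ is formed from the participants alone, with $\zeta_j=e^{Z_{j\mu}}$. This estimate is uniform in the $Z_{j\mu}$.

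*Deficit of the reduced field.* Restrict (3) to the participants and let $\Lambda=\operatorname{diag}(\kappa_j)$. The identity $\Lambda^*G-G\Lambda=\Psi^\dagger\Psi$ gives

$$\operatorname{tr}\widetilde M=i\operatorname{tr}(\Lambda^*-\Lambda)=\mathcal A_\mu.$$

The matrix $\widetilde M=\Psi(-iG)^{-1}\Psi^\dagger$ is positive semidefinite, and

$$\mathcal A_\mu^2-|2\widetilde M_{12}|^2=(\widetilde M_{11}-\widetilde M_{22})^2+4\det\widetilde M.\tag{A2}$$

This identity refines the known bound by the amplitude sum [5].

Normalize the columns and put $\Theta^2=\sum_{j<k}|\det(\psi_j,\psi_k)|^2$. Write $\asymp$ for equality up to constant factors. The Cauchy–Binet formula and the bounds on $-iG$ give $\det\widetilde M\asymp\Theta^2$.

Fix one participant $j$. When $\Theta=0$, we have $\widetilde M=\mathcal A_\mu\psi_j\psi_j^\dagger$. Lipschitz continuity therefore gives, in general,

$$\widetilde M_{11}-\widetilde M_{22}=\mathcal A_\mu\tanh(\operatorname{Re}Z_{j\mu})+O(\Theta).$$

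Thus the right side of (A2) is comparable to $\Theta^2+\tanh^2(\operatorname{Re}Z_{j\mu})$. This is comparable to the squared spherical distance from $(\zeta_j)$ to the circle $\{(e^{i\Phi},\dots,e^{i\Phi})\}$, and hence to $\min(1,\delta_\mu^2)$. Together with (A1), this proves (5).

The constants are locally uniform by compactness. Real translations and positive dilations of the spectrum leave $\Omega_{jr}$ and $M(\zeta)/\mathcal A_\mu$ unchanged. $\square$

## Appendix B: Classification at almost every spectrum

We use $(\alpha,m)$, with $m_j>\alpha_j^2$, as coordinates on the space of spectra. This change of coordinates preserves null sets.

### 1. Exact synchronization

Put $e_\mu=\sum_{r\notin\mathcal C_\mu}\epsilon_r^\mu$. For the signs of a chamber, $e$ is not constant. Indeed, let $j$ have the smallest $\alpha_j$. On the events containing $j$, Eq. (10) gives $e_\mu=\sum_{r\ne j}\operatorname{sgn}(v_\mu-v_{jr})$, which increases strictly with $v_\mu$.

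By Proposition 2(ii), it suffices to treat each of the finitely many choices of $\Gamma$ and signs for which $e$ is not constant. Fix one. We claim that

$$\alpha\circ e\notin E\quad\text{for almost every }(\alpha,m).\tag{B1}$$

There are $j,k,l$ with $e_{jk}\ne e_{jl}$, so (12) gives $\alpha\circ e\ne0$ for almost every $\alpha$. Fix such an $\alpha$. The set of $m\in\mathbb R^N$ for which $m\circ V$ and $\alpha\circ e$ together span at most $\dim V$ dimensions is algebraic. It is therefore either null or all of $\mathbb R^N$.

Suppose that it is all of $\mathbb R^N$, and take $m$ to be the $s$th coordinate vector. Then (13) applies and gives $\alpha\circ e\in m\circ V$. By (12), every triangle sum of $\alpha\circ e$ that avoids $s$ vanishes. Since $N\ge4$, every triangle avoids some $s$. Hence $\alpha\circ e=0$, a contradiction. This proves (B1).

Now partition the spectra into the half-lines obtained by fixing $\alpha$ and replacing every $m_j$ by $m_j+u$. On each half-line, both $E$ and the quotient

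$$\mathcal Y=(H\oplus H)/\{(\alpha\circ T,m\circ T):T\in\mathbb R^K\}$$

are constant. Let $\iota(h)$ be the class of $(0,h)$, so that $\ker\iota=E$. Let $Y(u)$ be the class of $([a],-[b])$. System (8) is solvable exactly when

$$Y(u)+2\pi\iota(n)=0\quad\text{for some }n\in H_{\mathbb Z}.\tag{B2}$$

For distinct velocities, the ratio defining $\Omega_{jr}$ is never real, so $Y$ is analytic. As $u\to\infty$,

$$\beta_j=\sqrt u+O(u^{-1/2}),\qquad \Omega_{jr}=-\tfrac12\log u+\log\frac{\alpha_j-\alpha_r}{2i}+O(u^{-1/2}).$$

Consequently,

$$a_{j\mu}=\frac{e_\mu\log u}{4\sqrt u}+O(u^{-1/2}),\qquad b_{j\mu}=b_{j\mu}^\infty-\frac{\alpha_je_\mu\log u}{2\sqrt u}+O(u^{-1/2}).$$

The leading term of $a$ vanishes in $H$. Therefore

$$Y(u)=Y^\infty+\frac{\log u}{2\sqrt u}\,\iota(\alpha\circ e)+O(u^{-1/2}).$$

By (B1), $Y$ is nonconstant on almost every half-line. On such a half-line, (B2) has only countably many solutions $u$. Fubini's theorem proves Theorem 2(a).

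### 2. Attainability

Suppose that a chamber exists, that the first equation of (8) is solvable, and that no nonzero integer cycle annihilates $E$. By Kronecker's theorem, $E$ is dense in the torus $H/2\pi H_{\mathbb Z}$. Given $\delta>0$, compactness and translation invariance provide a radius such that every ball of that radius in $V$ has $\delta$-dense image under $v\mapsto4m\circ v$. Place such a ball far inside the chamber. Propositions 2(iii) and 1 then show that $\Gamma$ is attainable.

Let $\alpha\in\mathcal U$. If $\Gamma$ is attainable, Propositions 1 and 2(ii) give a proper drawing, so $\Gamma$ is sparse. Conversely, let $\Gamma$ be sparse. There are only countably many integer cycles, so it remains to show that a fixed cycle $\sigma\ne0$ annihilates $E$ only on a null set.

The space $V$ has constant dimension on $\mathcal U$ and thus has local analytic bases. If $\sigma$ annihilated $E$ on a set of positive measure, it would do so on an open set. By linearity in $m$, we would then have

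$$\sum_\mu\sigma_{j\mu}v_\mu=0\quad\text{for all }j\text{ and all drawings }v,\tag{B3}$$

for $\alpha$ in an open set.

Take a proper drawing $(X,v,d)$ at such an $\alpha$. For small $\tau$ and $j\in\mathcal C_\mu$,

$$\frac{X_\mu}{1+\tau v_\mu}+4\Big(\alpha_j+\frac{\tau d_j}{4}\Big)\frac{v_\mu}{1+\tau v_\mu}=d_j.$$

Thus $v_\mu/(1+\tau v_\mu)$ is a drawing for the nearby vector $\alpha+\tau d/4$. Substitute it into (B3) and expand in $\tau$. This gives $\sum_\mu\sigma_{j\mu}v_\mu^k=0$ for all $k\ge1$. The same holds for $k=0$ because $\sigma$ is a cycle.

The values $v_\mu$ on the events of soliton $j$ are distinct. The Vandermonde determinant now gives $\sigma=0$, a contradiction. This proves Theorem 2(b). $\square$

## Appendix C: Length exponent

For the fully pairwise organization at a noncollinear spectrum, put

$$n_H=\dim H=\frac{(N-1)(N-2)}2,\qquad k=\dim(H/E)=\frac{(N-2)(N-3)}2,$$

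and let $\omega=(n_H-k)/k=2/(N-3)$. In this appendix we use Euclidean norms.

### 1. Separation of the lattice from $E$

We use the following result [11, Theorem 1.5 and Corollary 1.6]. Let $A(\xi)$ be a real $k\times n_H$ matrix depending analytically on $\xi$ in a connected open set. Suppose that

$$\max_\xi\dim A(\xi)W\ge\frac{k}{n_H}\dim W\tag{C1}$$

for every real subspace $W$. Then, for almost every $\xi$ and every $\gamma>0$, the inequality $\|A(\xi)n\|>\|n\|^{-(n_H-k)/k-\gamma}$ holds for all but finitely many integer vectors $n$.

We apply this to the projection $H\to H/E$ in local analytic coordinates. To verify (C1), we use the submodularity argument of [11, Lemma 1.8].

Let $f(W)$ be the maximum of $\dim((W+E)/E)$ over all noncollinear spectra. By (18), $E$ depends rationally on $(\alpha,m)$. The maximum is therefore attained outside a proper algebraic subset, and in particular within every open set. Evaluating at a common generic spectrum gives

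$$f(W_1+W_2)+f(W_1\cap W_2)\le f(W_1)+f(W_2).$$

It follows that the subspaces maximizing $k\dim W-n_Hf(W)$ are closed under sums. There is thus a unique largest maximizer, and it is invariant under permutations of the solitons.

The space $H$ consists of antisymmetric matrices modulo those of the form $(y_j-y_l)$. It is the exterior square of the standard representation of the symmetric group, which is irreducible [13, Proposition 3.12]. The largest maximizer is therefore $0$ or $H$. The maximized expression vanishes at both, which proves (C1).

Hence, for almost every spectrum and every $\gamma>0$,

$$\operatorname{dist}(n,E)\ge c\|n\|^{-\omega-\gamma}\qquad(0\ne n\in H_{\mathbb Z}).\tag{C2}$$

The finitely many exceptions are absorbed into $c$. None lies in $E$, since all its multiples would also be exceptions. From now on, constants may depend on $\gamma$.

### 2. Upper bound

Split $h\in H$ into its components $h_E$ and $h_\perp$ along and orthogonal to $E$. For $Q\ge1$, the convex body

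$$\mathcal B_Q=\{h:\|h_E\|\le Q,\ \|h_\perp\|\le Q^{-\omega}\}$$

has volume independent of $Q$. By (C2), its first successive minimum with respect to $H_{\mathbb Z}$ is at least $cQ^{-\gamma}$. Minkowski's second theorem bounds the last minimum by $CQ^{n_H\gamma}$. Thus

$$H=2\pi H_{\mathbb Z}+CQ^{n_H\gamma}\mathcal B_Q.\tag{C3}$$

Fix a proper drawing $v^0$ and a solution $T^0$ of the first equation of (8) with its signs. Put $D=C'Q^{1+n_H\gamma}$, with $C'$ large. By (C3) and (13), there is $v\in V$ with $\|v\|\le CQ^{1+n_H\gamma}$ such that

$$\operatorname{dist}\big(4m\circ(T^0+Dv^0+v)+[b],\,2\pi H_{\mathbb Z}\big)\le CQ^{-\omega+n_H\gamma}.$$

These constants do not depend on $C'$. For $C'$ large, $Dv^0+v$ lies in the chamber at distance at least $cD$ from its boundary. Proposition 2(iii) gives a pattern with

$$R\le CQ^{1+n_H\gamma},\qquad L\ge cQ,\qquad \delta\le CQ^{-\omega+n_H\gamma}.$$

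Take $\gamma<\omega/n_H$, and let $Q$ be a large constant times $\eta^{-1/(2\omega-2n_H\gamma)}$. By Proposition 1, the pattern is $\eta$-focused for small $\eta$. Letting $\gamma\to0$ bounds the upper limit in (16) by $1/(2\omega)=(N-3)/4$.

### 3. Lower bound

We use a separation argument of the kind that underlies inhomogeneous transference [14], applied on the half-lines of Appendix B1. Fix signs with nonconstant $e$. On almost every half-line, (C2) holds and $Y$ is nonconstant and analytic. Apart from the zeros of $Y'$, such a half-line is covered by countably many compact intervals $I$ on which $Y$ is bi-Lipschitz.

Let $Q$ be a large power of two. By (C2), the points $2\pi\iota(n)$ with $\|n\|\le Q$ are separated by at least $cQ^{-\omega-\gamma}$. Hence only $O(Q^{\omega+\gamma})$ of them satisfy

$$\|Y(u)+2\pi\iota(n)\|\le Q^{-\omega-2\gamma}\tag{C4}$$

for some $u\in I$. Each does so on a set of measure $O(Q^{-\omega-2\gamma})$. The total measure is $O(Q^{-\gamma})$, which is summable over powers of two.

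The Borel–Cantelli lemma and Fubini's theorem now show the following. At almost every spectrum, (C4) has no solution with $\|n\|\le Q$ once $Q$ is large. This holds simultaneously for all the sign choices under consideration and all rational $\gamma>0$.

For small $\eta$, an $\eta$-focused pattern has the signs of a chamber. By Proposition 2(i), there is $n\in H_{\mathbb Z}$ with

$$\|n\|\le C(1+R),\qquad \|Y+2\pi\iota(n)\|\le C\sqrt\eta.$$

Choose a sufficiently large power of two $Q\ge\|n\|$ comparable to $1+R$. The failure of (C4) gives $\sqrt\eta\ge c(1+R)^{-\omega-2\gamma}$. Letting $\gamma\to0$ bounds the lower limit in (16) from below by $(N-3)/4$. This proves Theorem 3. $\square$

## Appendix D: Construction of the tunable families

### 1. Unit-circle spectra

For (17), we have $m_j=1$ and

$$\alpha_j=\frac{\lambda^2z_j^2-1}{\lambda^2z_j^2+1},\qquad w_j=\frac{\lambda z_j-(\lambda z_j)^{-1}}2,\qquad e^{\Omega_{jr}}=\kappa_r\frac{z_r-z_j}{z_r+z_j}.$$

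Thus

$$\operatorname{Re}\Omega_{jr}=\rho_{jr}:=\log\frac{|z_r-z_j|}{z_r+z_j},\qquad \operatorname{Im}\Omega_{jr}=\arg\kappa_r-\pi\mathbf 1_{r<j}.$$

The contribution of the terms $\arg\kappa_r$ to $b_{j\mu}$ depends only on $\mu$, so it vanishes in $H$. Since $m\circ T=0$, the second equation of (8) becomes

$$[b]=\lambda F_+(z)-\lambda^{-1}F_-(z)+\pi n_0\in2\pi H_{\mathbb Z},\qquad F_\pm=\frac12\Big[z_j^{\pm1}\sum_{r\notin\mathcal C_\mu}\epsilon_r^\mu\rho_{jr}\Big].\tag{D1}$$

Here $n_0\in H_{\mathbb Z}$ depends only on the signs.

At the end of each construction, we multiply all eigenvalues by $\lambda/4$ and rescale $x,t$ accordingly. This preserves collinearity, $\delta$, $L$, and (4). The resulting amplitudes tend to $1/z_j$ as $\lambda\to\infty$. It therefore suffices to find the families with $\lambda$ arbitrarily large and $z$ arbitrarily close to $(1/A_j)$.

### 2. Exact families

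Label the large event of $\Gamma_N$ by $0$ and the event $\{j,N\}$ by $j$. The space $V$ is spanned by the proper drawing $v_0=0$, $v_j=1/(\alpha_N-\alpha_j)$. Its signs are $\epsilon_N^0=-1$ and $\epsilon_r^j=\operatorname{sgn}(r-j)$. Since $K=N$ and $\dim H=N-2$, the first equation of (8) is solvable.

The map $[f]\mapsto(f_{jj}-f_{j0}-f_{Nj})_{j<N}$ identifies $H$ with $\mathbb R^{N-1}$ modulo constants. Condition (D1) says that

$$w_j\sum_{r\ne j}\operatorname{sgn}(r-j)\rho_{jr}-w_N\sum_{r<N}\operatorname{sgn}(r-j)\rho_{Nr}-\pi j\tag{D2}$$

is independent of $j<N$ modulo $2\pi$. In the same coordinates,

$$2F_{+,j}=z_j\sum_{r\ne j}\operatorname{sgn}(r-j)\rho_{jr}-z_N\sum_{r<N}\operatorname{sgn}(r-j)\rho_{Nr}.$$

We show that $dF_+$ is onto at some point. Fix $z_1=1$, use the gaps $h_l=z_{l+1}-z_l$ as coordinates, and put $\partial_l=h_l\,\partial/\partial h_l$. Evaluate at $h_l=\xi^{N-l}$ and let $\xi\to0$. For $j<r$, the last gap dominates $z_r-z_j$, so

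$$\partial_l\rho_{jr}\to\mathbf 1_{r=l+1}.$$

The prefactors $z_j$ tend to one, and differentiating them contributes $O(\xi|\log\xi|)$. Therefore, for $1\le l\le N-2$,

$$2\partial_lF_+\to(\underbrace{1,\dots,1}_{l},-l,0,\dots,0)\in\mathbb R^{N-1}.$$

These vectors are orthogonal to one another and to the constants, so they form a basis of $H$. Hence $dF_+$ is onto for small $\xi$. By analyticity, it is onto on a dense open subset of $\{0<z_1<\dots<z_N\}$.

Choose a point of this subset near $(1/A_j)$. Take a small $(N-2)$-dimensional disk centered there on which $F_+$ is a diffeomorphism onto its image. For all large $\lambda$, the inverse function theorem shows that the image of the disk under $F_+-\lambda^{-2}F_-$ contains a ball of fixed radius.

After multiplication by $\lambda$, this ball contains a point of $2\pi H_{\mathbb Z}-\pi n_0$. Thus (D1) holds exactly at some $z$ in the disk. Proposition 2(iii) gives $\delta=0$ along a ray of drawings, with $L\to\infty$. This proves Theorem 4(a).

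### 3. Families for all sparse organizations

Fix signs that come from a proper drawing $v$, and let $\sigma\ne0$ be an integer cycle. We first show that $\langle\sigma,F_+(z)\rangle$ does not vanish identically. Set $\epsilon_r^\mu=0$ for $r\in\mathcal C_\mu$, and put $\chi_{jr}=\sum_\mu\sigma_{j\mu}\epsilon_r^\mu$. Then

$$2\langle\sigma,F_+\rangle=\sum_{j<r}(z_j\chi_{jr}+z_r\chi_{rj})\rho_{jr}.$$

Suppose that this function vanishes identically. Continue it analytically around the complex hyperplane $z_j=z_r$. Only $\rho_{jr}$ changes, by $2\pi i$, so $\chi_{jr}=\chi_{rj}=0$ for every pair.

Order the events $\mu_1,\dots,\mu_p$ of soliton $j$ by increasing $v$, and put $s_l=\sigma_{j\mu_1}+\dots+\sigma_{j\mu_l}$. Then $s_0=s_p=0$. For $r\in\mathcal C_{\mu_l}\setminus\{j\}$, Eq. (10) gives

$$0=\chi_{jr}=\pm(s_p-s_l-s_{l-1}).$$

Inductively, every $s_l$ is zero. Hence $\sigma=0$, a contradiction.

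We can therefore choose $z$ arbitrarily near $(1/A_j)$ with two properties. First, $\langle\sigma,F_+(z)\rangle\ne0$ for all such signs and cycles. Second, the vector $(-z_j^{-2})$ lies in $\mathcal U$. Take a proper drawing for that vector. We have

$$\frac{\lambda^2}{2}(\alpha_j-1)=-\frac1{z_j^2+\lambda^{-2}}\to-z_j^{-2}.$$

An increasing affine change of $\alpha$ preserves $V$ and its chambers, and $V$ varies continuously on $\mathcal U$. Thus, for all large $\lambda$, the spectrum (17) has a chamber $\mathcal K$ with these fixed signs, Eq. (15) holds, and the first equation of (8) has a solution $T^0$.

By Kronecker's theorem, every tail of the ray $\lambda F_+(z)$ is dense in $H/2\pi H_{\mathbb Z}$. Equation (D1) therefore gives a sequence $\lambda\to\infty$ along which $\operatorname{dist}([b],2\pi H_{\mathbb Z})\to0$. The constants of Proposition 1 stay uniform along this sequence, because

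$$\frac\lambda2(\kappa_j-1)\to\frac{i}{z_j},$$

and these limits are distinct points of the upper half-plane.

Fix a member of the sequence for which the distance is small enough in terms of $\eta$. Take $v^0\in\mathcal K$ and $D$ large. By Propositions 2(iii) and 1, every $T\in T^0+Dv^0+\mathcal K$ belongs to an $\eta$-focused pattern. As in the proof of Theorem 1, the centers and norming data can be chosen affine in $T$, with constant synchronization error. This proves Theorem 4(b). $\square$
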